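\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{\Large\bf Spectral gap of the Erlang A model:\\ a sharp uniform error bound for the Halfin--Whitt approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the spectrum of the $M/M/s+M$ queue with that of its Halfin--Whitt diffusion approximation, which van Leeuwaarden and Knessl expressed in parabolic cylinder functions. Let $\gamma_k$ and $r_k$ be the $k$th nonzero eigenvalues of the queue and the diffusion. We prove that $|\gamma_k^{-1/2}-r_k^{-1/2}|\le s^{-1/2}$ for every $k$, every number of servers $s$, every arrival rate and every abandonment rate. The constant $1$ is optimal. The case $k=1$ locates the spectral gap of the finite system with no assumption on the regime. We further give a stronger bound for overloaded systems, the first correction to the Halfin--Whitt limit, and monotonicity properties of the eigenvalues.
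\end{abstract}

\section{Introduction}

In the Halfin--Whitt regime \cite{HW} the number of servers $s$ and the arrival rate $\lambda$ of a queue grow together, with $s-\lambda$ of order $\sqrt s$. The queue length can then be replaced by a diffusion process. A real system has one value of $s$ and belongs to no particular regime, so one needs to know what this replacement costs. This paper answers that question for the relaxation time, the reciprocal of the spectral gap, in the Erlang A model. This is the $M/M/s$ queue in which each waiting customer abandons at rate $\eta$.

Garnett, Mandelbaum and Reiman \cite{GMR} showed that the diffusion limit of this model consists of two Ornstein--Uhlenbeck (OU) processes joined at the origin. Van Leeuwaarden and Knessl \cite{LK} characterized its spectral gap as the first root of an explicit equation. They also showed that the gap of the queue tends to this root as $s\to\infty$, when $\eta$ and the capacity parameter are fixed. The exact transient solution of the queue \cite{LK,KL} leads to a hypergeometric equation for the eigenvalues, but does not say how far they are from their limits at a given $s$.

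For the stationary distribution, error bounds valid under all loads were obtained by Gurvich, Huang and Mandelbaum \cite{GHM} and by Braverman, Dai and Feng \cite{BDF}. We prove a bound of this kind for the spectrum. The square roots of the two relaxation times never differ by more than $1/\sqrt s$, and the same is true for all higher modes. The bound is uniform in $\eta$ as well as in $\lambda$. This matters because \cite{LK} found five different behaviors of the gap as $\eta\to0$, and the many-server limit is not proved there uniformly across them. We know of no earlier bound of this type.

More is known in the two extreme cases. For $\eta=0$, van Doorn \cite{vD} studied the gap of the finite system and Gamarnik and Goldberg \cite{GG} found its Halfin--Whitt limit. Nguyen, Varma and Maguluri \cite{NVM} gave explicit lower bounds that are tight up to constants in heavy traffic. For $\eta=\infty$ the eigenvalues are zeros of a Charlier polynomial. Nilsson \cite{N} proved that these polynomials converge to the Hermite function, with a sharp rate on bounded sets, and that the zeros converge.

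Mathematically, we fix the state at $s$ and let the arrival rate vary. The two halves of an eigenfunction then satisfy the same Riccati equation in $\lambda$, at two different speeds. The diffusion has the same structure, and explicit maps turn solutions of either equation into subsolutions of the other. Differentiating with respect to the load is classical for Erlang's loss function \cite{J}, and the angle variables we use are Pr\"ufer's (see \cite[Ch.~8]{CL}).

Section \ref{s:main} states the results and Section \ref{s:special} treats $\eta=0,1,\infty$. Sections \ref{s:schr} and \ref{s:hyp} develop the tools and Section \ref{s:proofs} gives the proofs. Monotonicity is the subject of Section \ref{s:mono}. Two sets of elementary inequalities are verified in the appendices.

\section{Main results}\label{s:main}

Let $s\ge1$ be an integer, let $\lambda,\eta>0$, and take the service rate to be $1$. The number of customers is a birth-death process with generator
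\[
(Qf)_n=\lambda(f_{n+1}-f_n)-d_n(f_n-f_{n-1}),\qquad d_n=\min(n,s)+\eta(n-s)^+ .
\]
Let $(\pi_n)$ be its stationary distribution. The eigenvalues of $-Q$ in $\ell^2(\pi)$ are $0=\gamma_0<\gamma_1<\cdots$, and $\gamma_1$ is the spectral gap.

The diffusion has generator $f''-U'f'$, where $U'(x)=\beta+x$ for $x<0$ and $U'(x)=\beta+\eta x$ for $x>0$. We denote its decay rates by $0=r_0<r_1<\cdots$. By \cite[Theorem 1 and Section 4]{LK}, $r_k=r_k(\beta,\eta)$ is the $k$th positive root of
\begin{equation}\label{V}
\sqrt\eta\,D_r(-\beta)D'_{r/\eta}(\beta/\sqrt\eta)+D'_r(-\beta)D_{r/\eta}(\beta/\sqrt\eta)=0,
\end{equation}
where $D_\nu$ is the parabolic cylinder function. We match the two models by setting
\begin{equation}\label{beta}
\beta=2(\sqrt s-\sqrt\lambda).
\end{equation}
In the Halfin--Whitt regime this has the same limit as the usual $(s-\lambda)/\sqrt s$.

\begin{theorem}\label{main}
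For all integers $s,k\ge1$ and all $\lambda,\eta>0$,
\begin{equation}\label{bound}
\left|\frac1{\sqrt{\gamma_k}}-\frac1{\sqrt{r_k(\beta,\eta)}}\right|\le\min\left\{\frac1{\sqrt s},\ \frac5{\sqrt s+\sqrt\lambda}\right\}.
\end{equation}
\end{theorem}

In particular $|\sqrt{r_k/\gamma_k}-1|\le\sqrt{r_k/s}$. The roots of \eqref{V} are asymptotically exact along any sequence of systems and indices with $r_k=o(s+\lambda)$. Since $r_1\le\max(1,\eta)$, this covers the gap whenever $\max(1,\eta)=o(s+\lambda)$, whatever the load. It also covers a fixed number of servers with $r_1\to0$.

Both terms in \eqref{bound} are of the right size.

\begin{proposition}\label{sharp}
{\rm(i)} The supremum of $\sqrt s\,|\gamma_k^{-1/2}-r_k^{-1/2}|$ over all $s,k,\lambda,\eta$ equals $1$.

{\rm(ii)} If $s$ is fixed, $\sqrt\lambda=\sqrt s+\sqrt\eta$ and $\eta\to\infty$, then $\sqrt\lambda\,(r_1^{-1/2}-\gamma_1^{-1/2})$ has a positive limit.
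\end{proposition}

In example (ii) the ratio $r_1/\gamma_1$ tends to about $0.932$. Hence the relative error of the gap does not tend to zero uniformly in $\lambda$ and $\eta$ as $s\to\infty$, and the error has to be measured on another scale, as in \eqref{bound}. We have not optimized the constant $5$. Nor do we determine the best constant for $k=1$ alone, since (i) is proved with $k=s+1$.

The second term in \eqref{bound} comes from an estimate for overloaded systems.

\begin{proposition}\label{over}
If $\lambda>s$, then $\gamma_k$ and $r_k$ lie on the same side of $\eta k$, and both $\gamma_k^{-1}$ and $r_k^{-1}$ are within $28/\beta^2$ of $(\eta k)^{-1}$.
\end{proposition}

We next identify the leading error in the Halfin--Whitt regime itself.

\begin{theorem}\label{corr}
Fix $k$ and let $\lambda=(\sqrt s-\beta/2)^2$. As $s\to\infty$, uniformly for $(\beta,\eta)$ in compact subsets of $\mathbb R\times(0,\infty)$,
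\begin{equation}\label{exp}
\gamma_k=r_k+\frac{\beta^2-4r_k}{12\sqrt s}\,\frac{\partial r_k}{\partial\beta}+O(1/s).
\end{equation}
\end{theorem}

If instead $\lambda=s-\beta\sqrt s$, as in \cite{LK}, Taylor's formula changes the factor $(\beta^2-4r_k)/12$ into $(\beta^2-r_k)/3$. By the next result, the correction in \eqref{exp} vanishes only if $\eta=1$ or $r_k=\beta^2/4$. The order $s^{-1/2}$ is therefore exact for the gap too, for example at $\beta=0$ and any fixed $\eta\neq1$.

\begin{proposition}\label{mono}
For every $k\geq1$, $r_k$ is strictly increasing in $\eta$, and $\sgn(\partial r_k/\partial\beta)=\sgn(1-\eta)$. For the queue, $\sgn(\partial\gamma_k/\partial\lambda)=\sgn(\eta-1)$ whenever $\gamma_k<s+\eta$, which always holds for $k=1$.
\end{proposition}

The sign of $\partial r_1/\partial\beta$ was found in \cite{LK}, and the growth of $r_1$ with $\eta$ was observed there numerically.

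\section{Three special cases}\label{s:special}

\subsection{The Erlang C model}

Let $\eta=0$ and $\lambda<s$, and let $\gamma_1$ be the gap of the $M/M/s$ queue. The gap $r_1(\beta,0)$ of the diffusion equals $\beta^2/4$ for $\beta\le\beta_*\approx1.857$, and lies in $(0,\min(1,\beta^2/4))$ for $\beta>\beta_*$ \cite{GG,LK0}. We claim that for every $s$
\begin{equation}\label{C}
|\gamma_1^{-1/2}-r_1(\beta,0)^{-1/2}|\le s^{-1/2},\qquad\text{and hence}\qquad|\gamma_1-r_1(\beta,0)|\le2s^{-1/2}.
\end{equation}
This gives the limit theorem of \cite{GG} a rate that is uniform in the load.

It suffices to show that both gaps are continuous at $\eta=0^+$; the second inequality then follows because both are at most $1$. By Section \ref{s:schr}, $\gamma_1$ is the infimum over unit vectors of
\[
\|\cA^*v\|^2=\sum_{n\ge1}\sqrt{\lambda d_n}\,(v_n-v_{n-1})^2+\sum_{n\ge0}\Big[(\sqrt{d_{n+1}}-\sqrt\lambda)^2+\sqrt\lambda(\sqrt{d_{n+1}}-\sqrt{d_n})\Big]v_n^2 .
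\]
For $\lambda<s$ each coefficient is at least its value at $\eta=0$, and tends to that value as $\eta\downarrow0$. Testing with finitely supported $v$ gives continuity. The same argument applies to the potential in \eqref{H}, since $\beta>0$.

\subsection{The infinite server queue}

For $\eta=1$ we have $\gamma_k=r_k=k$, by \eqref{ladder} below. The error in \eqref{bound} and the correction in \eqref{exp} are both zero.

\subsection{The Erlang B model}

As $\eta\to\infty$, formulas \eqref{thetapm} and \eqref{fplus} below give $\theta_+\to0$ and $W^+\to E$, locally uniformly in the spectral parameter. These are the boundary conditions of the reflected OU process and of the $M/M/s/s$ queue. The matching functions in Lemmas \ref{countD} and \ref{countQ} cross each multiple of $\pi$ transversally, also in this limit, so their roots converge. Thus \eqref{bound} holds for these two models, for $1\le k\le s$.

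\section{Schr\"odinger operators and spectral properties}\label{s:schr}

From now on we write
\[
c=\sqrt s,\qquad t_0=\sqrt\lambda,\qquad p_0=t_0-c=-\beta/2 .
\]

We first recall the standard duality for birth-death processes and diffusions. On $\ell^2(\{0,1,\dots\})$ put
\[
(\cA u)_n=\sqrt{d_{n+1}}\,u_{n+1}-t_0u_n,\qquad(\cA^*v)_n=\sqrt{d_n}\,v_{n-1}-t_0v_n .
\]
The map $f\mapsto(\sqrt{\pi_n}f_n)$ carries $-Q$ to $\cA^*\cA$. For $\eta>0$ the spectrum is discrete, because $\cA^*\cA-\mathrm{diag}(d_n)$ has relative bound zero with respect to $\mathrm{diag}(d_n)$. Since $\cA^*$ is injective, $\cA\cA^*$ has the eigenvalues $\gamma_1,\gamma_2,\dots$. Also,
\begin{equation}\label{comm}
\cA\cA^*=\cA^*\cA+\mathrm{diag}(d_{n+1}-d_n).
\end{equation}
In the same way $r_1,r_2,\dots$ are the eigenvalues of
\begin{equation}\label{H}
H=-\frac{d^2}{dx^2}+\frac14U'(x)^2+\frac12U''(x),
\end{equation}
and $r_0,r_1,\dots$ are those of $H-U''$. The min-max principle and induction on $k$ give
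\begin{equation}\label{ladder}
k\min(1,\eta)\le\gamma_k,\,r_k\le k\max(1,\eta).
\end{equation}

Both models will lead to an equation of the form
\begin{equation}\label{gen}
\kappa(t)\theta'(t)=w(t)\big(1+y(t)\sin2\theta(t)\big),
\end{equation}
where $w>0$ and $y$ are smooth, $y'>0$, and $\kappa$ is a positive step function. A \emph{subsolution} is a piecewise $C^1$ function, with at most finitely many jumps, all downward, that satisfies \eqref{gen} with $\le$. A subsolution that is (strictly) below a solution stays (strictly) below it. Solutions cross multiples of $\pi$ only upward.

\begin{lemma}\label{incr}
Let $\theta$ solve \eqref{gen} on an open interval.

{\rm(i)} If $\theta'>0$ at points arbitrarily close to the left end, then $\theta'>0$ wherever $y\le0$. If also $\theta$ has a limit in $[0,\pi/4)$ at that end, then $\theta<\pi/4$ wherever $y\le-1$.

{\rm(ii)} If $\theta'>0$ at points arbitrarily close to the right end, then $\theta'>0$ wherever $y\ge0$. If also $\theta\to k\pi$ at that end, then $k\pi-\pi/4<\theta<k\pi$ wherever $y\ge1$.
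\end{lemma}

\begin{proof}
Let $K=1+y\sin2\theta$. At a zero of $K$ we have $\theta'=0$, so $K'=-y'/y$. Where $y<0$, therefore, $K$ has no zero after a point where it is positive. Where $y>0$ it has no zero before such a point. The bounds on $\theta$ follow because $K\le0$ at $\theta=\pi/4$ if $y\le-1$, and at $\theta=k\pi-\pi/4$ if $y\ge1$.
\end{proof}

Consider now $f''-U'f'=-\rho^2f$. Use $p=-U'(x)/2$ as the independent variable, so that $x>0$ corresponds to $p<p_0$, and put $z=\tan\theta=f'/(\rho f)$. Then
\begin{equation}\label{D}
\kappa\,\frac{d\theta}{dp}=2(\rho+p\sin2\theta),\qquad\kappa=\begin{cases}\eta,&p<p_0,\\1,&p>p_0.\end{cases}
\end{equation}
Equivalently, $\kappa z'=2G(z,p)$ with $G(z,p)=\rho(1+z^2)+2pz$. The solutions $f$ that are square integrable against $e^{-U}$ at $x=+\infty$ and at $x=-\infty$ give
\begin{equation}\label{thetapm}
\tan\theta_+=\frac\rho{\sqrt\eta}\,\frac{D_{\rho^2/\eta-1}(-2p/\sqrt\eta)}{D_{\rho^2/\eta}(-2p/\sqrt\eta)},\qquad\tan\theta_-=-\rho\,\frac{D_{\rho^2-1}(2p)}{D_{\rho^2}(2p)} .
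\end{equation}
We take the branches $\theta_\pm(\rho,p)$ that are continuous and vanish at $\rho=0$. They solve \eqref{D} on the whole line with $\kappa\equiv\eta$ and $\kappa\equiv1$, respectively. Since $D_\nu(\xi)\sim\xi^\nu e^{-\xi^2/4}$ as $\xi\to\infty$, locally uniformly in $\nu$, we have $\theta_+\to0$ from above as $p\to-\infty$, and $\theta_-\to0$ from below as $p\to\infty$.

\begin{lemma}\label{countD}
{\rm(i)} The function $\theta_+(\rho,p_0)-\theta_-(\rho,p_0)-k\pi$ has the sign of $\rho^2-r_k$, and its $\rho$-derivative at its zero is positive.

{\rm(ii)} If \eqref{D} has a subsolution $\vartheta$ with $\vartheta(-\infty)=0$ and $\vartheta(\infty)=k\pi$, then $r_k\le\rho^2$. The inequality is strict unless $\vartheta$ is a solution.
\end{lemma}

\begin{proof}
(i) By Green's identity, the angle of $f'(0)/f(0)$ has positive derivative in $\rho^2$ for the $+$ solution and negative derivative for the $-$ solution. Both angles start at $0$, and $\rho^2$ is an eigenvalue exactly when they agree modulo $\pi$. Dividing $f'/f$ by $\rho$ changes neither the sign nor the transversality in the statement.

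(ii) For $p<0$ and $|\theta|<\pi/4$ the right side of \eqref{D} decreases in $\theta$. So $\max(\vartheta-\theta_+,0)$ is nonincreasing near $-\infty$, where it tends to $0$, and it must vanish there. Hence $\vartheta\le\theta_+$ for $p<p_0$. Likewise $\max(\theta_-+k\pi-\vartheta,0)$ is nondecreasing near $+\infty$ and tends to $0$, which gives $\vartheta\ge\theta_-+k\pi$ for $p>p_0$. Now apply (i). Equality at $p_0$ forces equality on both half-lines.
\end{proof}

For $\rho^2=r_k$ we join $\theta_+$ on $p\le p_0$ to $\theta_-+k\pi$ on $p\ge p_0$, and call the result the $k$th \emph{eigencurve} $\theta$. By Lemma \ref{incr},
\begin{equation}\label{curveD}
\theta'>0,\qquad0<\theta<\tfrac\pi4\ \text{ for }p\le-\rho,\qquad k\pi-\tfrac\pi4<\theta<k\pi\ \text{ for }p\ge\rho .
\end{equation}

\section{Hypergeometric functions and their properties}\label{s:hyp}

We now solve $Qf=-Ef$ on each side of $s$. Put $e=E/\eta$ and $\nu_n=n-s+s/\eta$, and define
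\begin{align}
f^-_n&=\sum_{j\ge0}\frac{(-n)_j(-E)_j}{j!}(-\lambda)^{-j},\\
f^+_n&=\lambda^{-e}\,\Gamma(\nu_n+1)\sum_{j\ge0}\frac{(-e)_j\,(\lambda/\eta)^j}{j!\,\Gamma(\nu_n+1-e+j)},\qquad n\ge s-1.\label{fplus}
\end{align}
These play the roles of the contour integrals $F_n$ and $H_n$ of \cite{LK,KL}. Let $\mathcal D=\lambda\,\partial/\partial\lambda$, and let $\kappa=1$ for $f^-$ and $\kappa=\eta$ for $f^+$. Comparing coefficients gives
\begin{equation}\label{contig}
d_n(f_n-f_{n-1})=-\kappa\mathcal Df_n,\qquad\lambda(f_{n+1}-f_n)=-(\kappa\mathcal D+E)f_n .
\end{equation}
For $f^-$ these hold when $n\le s$. For $f^+$ the first holds when $n\ge s$ and the second when $n\ge s-1$. Subtracting, we see that $f^-$ solves $Qf=-Ef$ for $n\le s$ and $f^+$ solves it for $n\ge s$. Since $f_n^+\sim(n/\lambda)^e$, it is the solution that is square summable against $\pi$.

Use the first relation at $n=s$ and the second at $n=s-1$ to eliminate $f_{s-1}$. This yields
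\[
(\kappa\mathcal D+E)(\kappa\mathcal D+s)f_s=\kappa\lambda\mathcal Df_s .
\]
Neither $f_s^-$ nor $f_s^+$ vanishes identically in $\lambda$, so $f_s$ and $\mathcal Df_s$ have no common zero with $\lambda>0$. The ratios
\[
W^\pm=\frac{s(f^\pm_s-f^\pm_{s-1})}{f^\pm_s}=-\frac{\kappa\mathcal Df_s^\pm}{f_s^\pm}
\]
therefore satisfy the same Riccati equation, with different $\kappa$:
\begin{equation}\label{ric}
\kappa\lambda\frac{\partial W}{\partial\lambda}=W^2+(\lambda-s-E)W+sE .
\end{equation}

Replace $\lambda$ by a variable $t^2$ and write $E=\sigma^2$. Let $\varphi_\pm(E,t)$ be the continuous branch of $\arctan W^\pm$ that vanishes at $E=0$. Let $\Theta_\pm$ be the branch of $\arctan(W^\pm/(c\sigma))$ in the same quadrant as $\varphi_\pm$. Then $\Theta_+$ and $\Theta_-$ solve, with $\kappa\equiv\eta$ and $\kappa\equiv1$, the equation
\begin{equation}\label{Q}
\kappa\,\frac{d\Theta}{dt}=\frac{2c\sigma}t\big(1+y(t)\sin2\Theta\big),\qquad y(t)=\frac{t^2-c^2-\sigma^2}{2c\sigma}.
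\end{equation}
Unless stated otherwise, $\kappa$ in \eqref{Q} means $\eta$ for $t<t_0$ and $1$ for $t>t_0$. For $Z=\tan\Theta$ the equation reads $\kappa Z'=2F(Z,t)$, with
\[
F(Z,t)=\frac{c\sigma(1+Z^2)+(t^2-c^2-\sigma^2)Z}t .
\]
Note that \eqref{Q} is symmetric in $c$ and $\sigma$.

\begin{lemma}\label{countQ}
{\rm(i)} The angle $\varphi_+$ increases strictly with $E$. At $t=t_0$, the function $\Theta_+-\Theta_--k\pi$ has the sign of $\sigma^2-\gamma_k$, and its $\sigma$-derivative at its zero is positive.

{\rm(ii)} As $t\to\infty$, $\Theta_-\to0$ from below. If $E<s+\eta$, then $\Theta_+\to\arctan(\sigma/c)$ from above as $t\to0$. For any $E>0$,
\[
\liminf_{t\to0}\Theta_+\ge j\pi+\arctan(\sigma/c),\qquad j=\#\{i\ge1:s+i\eta<E\}.
\]

{\rm(iii)} We have $\gamma_k\le s+\eta k$.

{\rm(iv)} If \eqref{Q} has a subsolution $\vartheta$ on $(0,\infty)$ with $\vartheta(0^+)<\arctan(\sigma/c)$ and $\vartheta(\infty)>k\pi$, then $\gamma_k\le\sigma^2$.
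\end{lemma}

\begin{proof}
(i) Summation by parts gives
\[
\pi_s(f_s^+)^2\,\partial_EW^+=\sum_{n\ge s}\pi_n(f_n^+)^2,\qquad\pi_s(f_s^-)^2\,\partial_EW^-=-\sum_{n<s}\pi_n(f_n^-)^2 .
\]
So $\partial_E\varphi_+>0>\partial_E\varphi_-$, also at poles of $W^\pm$. The eigenvalues are the points where $\varphi_+-\varphi_-\in\pi\mathbb Z$, and we conclude as in Lemma \ref{countD}.

(ii) As $t\to\infty$ we have $W^-=-sE/t^2+O(t^{-4})$, uniformly for bounded $E$. As $t\to0$ we have
\[
W^+=E+\frac{Et^2}{s+\eta-E}+O(t^4),
\]
locally uniformly away from the points $E=s+i\eta$, $i\ge1$. This proves the first two claims.

At $\lambda=0$ the series in \eqref{fplus} with $n=s$ equals $1/\Gamma(1+(s-E)/\eta)$, which changes sign at each of those points. Suppose $E$ is not one of them. For small $t$, $f_s^+$ then has at least $j$ zeros in $(0,E)$, so the increasing angle $\varphi_+$ exceeds $j\pi-\pi/2$ at $E$. Since $W^+\to E$, the last claim follows. For the excluded values it follows by monotonicity in $E$.

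(iii) If $E>s+\eta k$, then (ii) gives $\Theta_+>k\pi$ and $\Theta_-<0$ for all $t$. Apply (i).

(iv) By (ii) and comparison, $\vartheta<\Theta_+$ for $t<t_0$ and $\vartheta>\Theta_-+k\pi$ for $t>t_0$. Apply (i).
\end{proof}

For $\sigma^2=\gamma_k$ we join $\Theta_+$ and $\Theta_-+k\pi$ at $t_0$ to obtain the $k$th eigencurve $\Theta$ of the queue. By Lemma \ref{incr}, $\Theta'>0$ if $\gamma_k<s+\eta$. If $\sigma<c$, then in addition
\begin{equation}\label{curveQ}
\arctan\tfrac\sigma c<\Theta<\tfrac\pi4\ \text{ for }t\le c-\sigma,\qquad k\pi-\tfrac\pi4<\Theta<k\pi\ \text{ for }t\ge c+\sigma .
\end{equation}

\section{Proofs}\label{s:proofs}

\subsection{Proof of the first bound in Theorem \ref{main}}

\paragraph{Step 1: $\gamma_k^{-1/2}-r_k^{-1/2}\le1/c$.}
This is trivial if $\gamma_k\ge s$. So let $\gamma_k=\sigma^2$ with $\sigma<c$, and define $\rho$ by $1/\rho=1/\sigma-1/c$. We must show that $r_k\le\rho^2$. Put $p=t-c$, so that the functions $\kappa$ in \eqref{D} and \eqref{Q} agree. We use the increasing M\"obius maps
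\[
T_1(Z)=Z-\frac\sigma c,\qquad T_2(Z)=\frac{cZ}{c-\sigma Z},\qquad T_3(Z)=\frac{cZ-\sigma}{c-\sigma Z},\qquad T_4(Z)=Z .
\]
The following lemma is proved in Appendix A.

\begin{lemma}\label{lemA}
There is $p_*\in(-\sigma,\sigma)$ such that $T'(Z)F(Z,t)\le G(T(Z),p)$ in each of these cases:
\begin{enumerate}
\item[\rm(1)] $T=T_1$, and either $|p|\le\sigma$, or $-c<p\le-\sigma$ and $\sigma/c\le Z\le1$;
\item[\rm(2)] $T=T_2$ and $|p|\le\sigma$;
\item[\rm(3)] $T=T_3$, $-c<p\le p_*$ and $\sigma/c\le Z\le c/\sigma$;
\item[\rm(4)] $T=T_4$, and either $p_*\le p\le\sigma$, or $p\ge\sigma$, $Z<0$ and $F(Z,t)\ge0$.
\end{enumerate}
\end{lemma}

In these cases $T$ takes a solution of \eqref{Q} to a subsolution of \eqref{D}. In terms of angles the inequality extends by continuity across the poles of $Z$ and $T(Z)$. We let $T_1$ and $T_3$ act on angles so that $\arctan(\sigma/c)$ goes to $0$, and $T_2$ and $T_4$ so that multiples of $\pi$ are fixed.

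Let $\Theta$ be the $k$th eigencurve of the queue. It reaches $\pi/2$ at a unique time $t_1$, and $c-\sigma<t_1<c+\sigma$ by \eqref{curveQ}. Put $t_*=c+p_*$. We build $\vartheta$ from $\Theta$ in one of two ways.

If $t_1\ge t_*$, apply $T_1$ on $(0,t_1]$ and $T_4$ afterwards. Both maps fix the angle $\pi/2$, so $\vartheta$ is continuous.

If $t_1<t_*$, let $t_2\in(c-\sigma,t_1)$ be the time at which $\Theta=\arctan(c/\sigma)$. Apply $T_3$ on $(0,t_2]$, $T_2$ on $[t_2,t_*]$, and $T_4$ after $t_*$. At $t_2$ both maps give the angle $\pi/2$. The map $T_2$ lowers the cotangent by $\sigma/c$, so it never decreases an angle. The jump at $t_*$ is therefore downward.

In both cases \eqref{curveQ} and $\Theta'>0$ show that Lemma \ref{lemA} applies throughout. The function $\vartheta$ starts from $0$ at $p=-c$ and tends to $k\pi$. Extended by $0$ for $p\le-c$, it is a subsolution of \eqref{D} on the whole line. Lemma \ref{countD}(ii) gives $r_k\le\rho^2$.

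\paragraph{Step 2: $r_k^{-1/2}-\gamma_k^{-1/2}\le1/c$.}
We may assume $r_k=\rho^2$ with $\rho<c$. Define $\sigma$ by $1/\rho=1/c+1/\sigma$. We must show that $\gamma_k\le\sigma^2$.

Suppose first that $\sigma>5c/4$ and $\eta<1$. Then $c<4\sigma/5$ and $\rho<4\sigma/9$. Lemma \ref{countQ}(iii) and \eqref{ladder} give
\[
\gamma_k\le s+\eta k\le c^2+\rho^2<\sigma^2 .
\]

In the other cases put $(a,b)=(c,\sigma)$ if $\sigma\le5c/4$, and $(a,b)=(\sigma,c)$ if $\sigma>5c/4$ and $\eta\ge1$. Thus $b\le5a/4$ and $1/\rho=1/a+1/b$. Let $t=a+p$ and $\mu=a/(a+b)$. In the variables $X=\tan(\theta-\pi/4)$ and $Y=\tan(\Theta-\pi/4)$, equations \eqref{D} and \eqref{Q} become
\begin{equation}\label{XY}
\kappa X'=2\big[(\rho+p)+(\rho-p)X^2\big],\qquad\kappa Y'=2\big[A+BY^2\big],
\end{equation}
where
\[
A=\frac{t^2-(a-b)^2}{2t},\qquad B=\frac{(a+b)^2-t^2}{2t}.
\]
The following lemma is proved in Appendix B.

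\begin{lemma}\label{lemB}
For $t>0$, the inequality $\omega[(\rho+p)+(\rho-p)X^2]\le A+B\omega^2X^2$ holds in each of these cases:
\begin{enumerate}
\item[\rm(1)] $|p|\le\rho$ and $\mu\le\omega\le\sqrt\mu$;
\item[\rm(2)] $p\ge\rho$, $\omega=\mu$ and $X^2\ge1$;
\item[\rm(3)] $p\le-\rho$, $\omega=\sqrt\mu$ and $X^2\ge(|p|-\rho)/(|p|+\rho)$.
\end{enumerate}
\end{lemma}

Let $\theta$ be the $k$th eigencurve of the diffusion. Define $\vartheta(t)$ for $t>0$ by $\tan(\vartheta-\pi/4)=\omega X$, with $\vartheta-\pi/4$ in the same quadrant as $\theta-\pi/4$. We take $\omega=\sqrt\mu$ until $\theta=\pi/4$, and $\omega=\mu$ afterwards. The switch takes place at $X=0$, so $\vartheta$ is continuous and increasing.

By \eqref{curveD}, the switch has $|p|<\rho$ and $X<-1$ for $p\ge\rho$. For $p\le-\rho$, the condition on $X$ in case (3) is just $\theta'\ge0$. So Lemma \ref{lemB} applies throughout, and $\vartheta$ is a subsolution of \eqref{Q} with the jump of $\kappa$ placed at $a+p_0$.

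If $a=c$, then $a+p_0=t_0$. If $a=\sigma$, then $a+p_0>t_0$ and $\eta\ge1$, so moving the jump back to $t_0$ only lowers $\kappa$. Since $\vartheta'\geq0$, the function $\vartheta$ remains a subsolution.

It remains to check the ends. As $t\to\infty$ we have $\omega X\to-\mu>-1$, so $\vartheta(\infty)>k\pi$. At $t=0$ we have $X<0$ and $X^2\ge(a-\rho)/(a+\rho)=a/(a+2b)$. Hence
\[
\mu X^2\ge\frac{a^2}{(a+b)(a+2b)}>\Big(\frac{a-b}{a+b}\Big)^2,
\]
where the last step is equivalent to $a^2+3ab>2b^2$. Thus $\tan(\vartheta(0^+)-\pi/4)<(\sigma-c)/(\sigma+c)$, which means $\vartheta(0^+)<\arctan(\sigma/c)$. Lemma \ref{countQ}(iv) gives $\gamma_k\le\sigma^2$. \qed

\subsection{Proofs of Proposition \ref{over} and the second bound in Theorem \ref{main}}

Here $p_0>0$ and $28/\beta^2=7/p_0^2$. The claim about sides is \eqref{ladder}. It is enough to prove
\begin{equation}\label{seven}
|\gamma_k^{-1}-(\eta k)^{-1}|\le7/p_0^2 .
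\end{equation}
Indeed, if $s\to\infty$ with $p_0$ fixed, then $\gamma_k\to r_k$ by the first bound, so \eqref{seven} also holds for $r_k$.

\paragraph{The case $\eta\ge1$.}
Let $\Pi$ be the projection on the indices $n<s$. Since $\sqrt{d_n}\le c$ there, $\|\Pi\cA^*v\|\ge p_0\|\Pi v\|$. By \eqref{comm},
\[
\cA\cA^*\ge\cA^*\cA+\eta-\eta\Pi\ge\cA^*\cA+\eta-\eta p_0^{-2}\cA\cA^* .
\]
Hence $(1+\eta/p_0^2)\gamma_k\ge\gamma_{k-1}+\eta$. Induction gives $\gamma_k\ge\eta k/(1+\eta k/p_0^2)$, that is, $\gamma_k^{-1}\le(\eta k)^{-1}+p_0^{-2}$. Since $\gamma_k\le\eta k$, \eqref{seven} follows.

\paragraph{The case $\eta<1$.}
Put $E_0=\eta k\le\gamma_k$, and let $W_0$ and $\Theta_0$ denote $W^+$ and $\Theta_+$ at $E_0$. The series \eqref{fplus} terminates, and $W_0=-sE_0/t^2+O(t^{-4})$ as $t\to\infty$. So $\Theta_0\to m\pi$ from below, for some integer $m$.

We claim that $m=k$. The function $f_s^+$ makes sense for all real $s>0$, and the last estimate is locally uniform in $s$. So $m$ does not depend on $s$, and we may take $s=\eta$. Equation \eqref{ric} and the function $W^+$ are homogeneous in $(s,\lambda,E,\eta)$, so we may further take $s=\eta=1$. Then $\gamma_k=k$ for every arrival rate, and $\Theta_0=\Theta_-+k\pi\to k\pi$. This proves the claim.

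By Lemma \ref{incr}(ii), for $t\ge c+\sqrt{E_0}$ we have $-\sqrt{sE_0}<W_0<0$, and the right side of \eqref{ric} is positive at $W_0$. Therefore
\begin{equation}\label{W0}
|W_0|<\frac{2sE_0}{t^2-s-E_0}.
\end{equation}

Let $E=\sigma^2=\min(\gamma_k,p_0^2/4)$. If $E\le E_0$, then \eqref{seven} is immediate, so assume $E>E_0$. Write $W$ for $W^+$ at $E$. Lemma \ref{countQ} gives $\varphi_+(E_0,t)<\varphi_+(E,t)<k\pi$ for $t\le t_0$. Thus $-c\sigma<W_0<W<0$ on $[c+\sigma,t_0]$. On this interval \eqref{ric} gives
\[
\frac{\eta t}2(W-W_0)'=(t^2-s-E+W+W_0)(W-W_0)+(E-E_0)(s-W_0)\ge s(E-E_0).
\]
Since $\sigma\le p_0/2$, we have $\log(t_0/(c+\sigma))\ge p_0/(2t_0)$ and $t_0^2-s-E_0\ge3p_0t_0/4$. Integrating and using \eqref{W0},
\[
\frac{s(E-E_0)p_0}{\eta t_0}\le|W_0(t_0)|\le\frac{8sE_0}{3p_0t_0}.
\]
As $\eta\le E_0$, this gives $1/E_0-1/E\le8/(3p_0^2)$. Also $1/E-1/\gamma_k\le4/p_0^2$, and \eqref{seven} follows. This proves Proposition \ref{over}.

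\paragraph{The second bound.}
Let $\Delta$ be the left side of \eqref{bound}, so that $c\Delta\le1$. If $p_0\le0$, then $(c+t_0)\Delta\le2$. If $p_0>0$, Proposition \ref{over} gives $\Delta^2\le|\gamma_k^{-1}-r_k^{-1}|\le7/p_0^2$. Hence $(c+t_0)\Delta=(2c+p_0)\Delta\le2+\sqrt7<5$. \qed

\subsection{Proof of Proposition \ref{sharp}}

(i) Take $\lambda=1$ and $k=s+1$. The singular values of $\cA^*$ differ by at most $1$ from $\sqrt{d_1},\sqrt{d_2},\dots$. So $\gamma_{s+1}\to\infty$ as $\eta\to\infty$.

For every $\eta$, $r_{s+1}$ is at most the $(s+1)$th eigenvalue of $H$ on $x<0$ with a Dirichlet condition at $0$. Substitute $x+\beta=2\sqrt s\,u$. Then $H/s$ becomes $-(2s)^{-2}d^2/du^2+u^2+(2s)^{-1}$ on $u<1-s^{-1/2}$. Fix $\delta>0$. By Weyl's law, the number of its eigenvalues below $1+\delta$ is asymptotic to $s/\pi$ times the area of
\[
\{(u,\xi):u^2+\xi^2<1+\delta,\ u<1\}.
\]
This area exceeds $\pi$. So for large $s$ we have $r_{s+1}\le(1+\delta)s$ for all $\eta$, and the supremum is at least $(1+\delta)^{-1/2}$. Theorem \ref{main} gives the upper bound.

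(ii) As $\eta\to\infty$ we have $\sqrt{\lambda/\eta}\to1$, and $\sqrt{d_n/\eta}\to\sqrt{(n-s)^+}$ uniformly in $n$. So $\cA^*/\sqrt\eta$ differs by $o(1)$ in norm from the direct sum of minus the $s\times s$ identity and the operator $\cA^*$ of an infinite server queue. Both summands have least singular value $1$. Hence $\gamma_1/\eta\to1$.

On the other hand, $\beta=-2\sqrt\eta$. Rescaling and reflecting $x$ in \eqref{H} gives the symmetry $r_1(\beta,\eta)=\eta\,r_1(-\beta/\sqrt\eta,1/\eta)$ of \cite{LK}. By the continuity shown in Section \ref{s:special}, $r_1/\eta\to r_1(2,0)$. This number is less than $1$ by \cite[Proposition 1]{GG}, and its value $0.932\ldots$ is computed in \cite{LK}. \qed

\subsection{Proof of Theorem \ref{corr}}

Let $\sigma^2=\gamma_k$. By Theorem \ref{main} and \eqref{ladder}, $\sigma^2=r_k+O(1/c)$, and $\sigma$ stays in a compact subset of $(0,\infty)$. All estimates below are uniform in $(\beta,\eta)$.

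Put $h=2\sigma/(3c)$ and $\tau=\tanh h$. Transform the eigencurve $\Theta$ of the queue by
\[
\tan(\vartheta-\pi/4)=e^h\tan(\Theta-\pi/4),\qquad P=\sigma\,\frac{y(t)+\tau}{1+\tau y(t)},
\]
again preserving quadrants. For large $c$, $P$ increases with $t$ and its range contains $[-\sqrt c,\sqrt c]$. In \eqref{XY} we have $A=c\sigma(1+y)/t$ and $B=c\sigma(1-y)/t$, and substitution gives
\begin{equation}\label{near}
\kappa\frac{d\vartheta}{dP}=2\delta\,(\sigma+P\sin2\vartheta),\qquad\delta=\frac{(1+\tau y)^3}{(1-\tau^2)^{3/2}(1+2y\sigma/c+\sigma^2/c^2)} .
\end{equation}
The choice of $h$ cancels the terms of order $1/c$ in $\delta$. Thus $\delta=1+O((1+P^2)/s)$ for $|P|\le\sqrt c$. Since $y(t_0)=p_0/\sigma+(p_0^2-\sigma^2)/(2c\sigma)$, the jump of $\kappa$ is now at
\begin{equation}\label{P0}
P_0=p_0+\frac{\sigma^2-p_0^2}{6c}+O(1/s).
\end{equation}

Fix $M>\max(2\sigma,|P_0|)$, independent of $s$. For $P\le-M$, \eqref{curveQ} gives $0<\vartheta<\pi/4$. Together with $\vartheta'>0$ this implies $0<\vartheta<\pi/12$ and $0<\sigma+P\sin2\vartheta<\sigma$. By Lemma \ref{incr}, also $0<\theta_+(\sigma,P)<\pi/12$. So on $[-\sqrt c,-M]$ the difference $g=\vartheta-\theta_+(\sigma,\cdot)$ satisfies
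\[
\eta g'=4P\,m(P)\,g+O\big((1+P^2)/s\big),\qquad\tfrac12\le m(P)\le1 .
\]
Consequently
\[
|g(-M)|\le e^{-(c-M^2)/\eta}+O(1/s)\int_M^\infty(1+u^2)e^{-(u^2-M^2)/\eta}du=O(1/s).
\]
Gronwall's inequality on $[-M,P_0]$ gives $g(P_0)=O(1/s)$. The same argument, run backward from $P=\sqrt c$, gives $\vartheta(P_0)=\theta_-(\sigma,P_0)+k\pi+O(1/s)$. Hence
\[
\theta_+(\sigma,P_0)-\theta_-(\sigma,P_0)=k\pi+O(1/s).
\]
By Lemma \ref{countD}(i) and the implicit function theorem, $r_k$ is smooth in $(\beta,\eta)$ and $\sigma^2=r_k(-2P_0,\eta)+O(1/s)$. By \eqref{P0}, $-2P_0=\beta+(\beta^2-4r_k)/(12c)+O(1/s)$. Taylor's formula now gives \eqref{exp}. \qed

\section{Monotonicity of the spectral gap}\label{s:mono}

We prove Proposition \ref{mono}. Let $\eta_1<\eta_2$. The $k$th eigencurve of the diffusion with $\eta=\eta_2$ is strictly increasing. It is therefore a subsolution, but not a solution, of \eqref{D} with $\eta=\eta_1$. Lemma \ref{countD}(ii) gives $r_k(\beta,\eta_1)<r_k(\beta,\eta_2)$.

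At $\rho^2=r_k$ and $p=p_0$ the angles $\theta_+$ and $\theta_-$ agree modulo $\pi$, so
\[
\frac{\partial}{\partial p}(\theta_+-\theta_-)=2\Big(\frac1\eta-1\Big)(\rho+p_0\sin2\theta_+).
\]
The last factor is positive by \eqref{curveD}. By Lemma \ref{countD}(i), $\partial r_k/\partial p_0$ has the sign of $\eta-1$. Since $\beta=-2p_0$, this is the claim for $\partial r_k/\partial\beta$.

The same computation with \eqref{Q} and Lemma \ref{countQ}(i) shows that $\partial\gamma_k/\partial t_0$ has the sign of $\eta-1$ whenever $\Theta'>0$. This is so if $\gamma_k<s+\eta$. Finally, $\gamma_1\le\max(1,\eta)<s+\eta$ by \eqref{ladder}. \qed

\appendix

\section{Appendix A}

We prove Lemma \ref{lemA}. Here $\rho=c\sigma/(c-\sigma)$ and $t=c+p$. For $i=1,\dots,4$ let $R_i=G(z,p)-T_i'(Z)F(Z,t)$, written in terms of $z=T_i(Z)$. Put
\[
a_0=\frac{\sigma t}c(\rho-p),\qquad a_1=p^2-\sigma^2,\qquad a_2=\rho(p+\sigma).
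\]
Direct substitution gives
\begin{align*}
tR_1&=a_0+a_1z+a_2z^2,\qquad\qquad tR_2=a_2+a_1z+a_0z^2,\\
R_3&=\frac{c\sigma(\sigma-p)}{c^2-\sigma^2}(1-z)^2+\frac{H_3(p)}{t(c-\sigma)}\,z,\qquad H_3(p)=(c-3\sigma)p^2-2c\sigma p-\sigma^2(c-\sigma),\\
tR_4&=a_2(1+z^2)+(p^2+\sigma^2)z .
\end{align*}

\emph{Cases} (1) \emph{and} (2). For $|p|\le\sigma$ we have $a_0,a_2\ge0$ and $\rho t/c\ge\sigma$. Hence $4a_0a_2\ge4\sigma^2(\sigma^2-p^2)\ge a_1^2$, and $R_1,R_2\ge0$. In the second part of case (1) we have $0\le z\le1-\sigma/c=\sigma/\rho$. So
\[
tR_1=a_0+|p+\sigma|\,z\,(|p|+\sigma-\rho z)\ge0 .
\]

\emph{The choice of $p_*$.} Let
\[
H_4(p)=(c-\sigma)(p^2+\sigma^2-2a_2)=(c-\sigma)p^2-2c\sigma p-\sigma^2(c+\sigma).
\]
This function is convex, positive at $-\sigma$ and negative at $\sigma$. Let $p_*$ be its unique zero in $(-\sigma,\sigma)$.

\emph{Case} (3). Here $z\ge0$, so we need $H_3\ge0$. On $[-\sigma,p_*]$ we have $H_3=H_4+2\sigma(\sigma^2-p^2)\ge0$. For $-c<p\le-\sigma$ we have $-2c\sigma p\ge2\sigma p^2$, so $H_3\ge(c-\sigma)(p^2-\sigma^2)\ge0$.

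\emph{Case} (4). On $[p_*,\sigma]$ we have $H_4\le0$. So $p^2+\sigma^2\le2a_2$ and $R_4\ge0$. Now let $p\ge\sigma$, $z<0$ and $F\ge0$. Since $t^2-c^2-\sigma^2\ge2cp$, we get $|z|\le\sigma(1+z^2)/(2p)$. Therefore $(p^2+\sigma^2)|z|\le\sigma p(1+z^2)\le a_2(1+z^2)$. \qed

\section{Appendix B}

We prove Lemma \ref{lemB}. By scaling take $a=1$, so that
\[
0<b\le\tfrac54,\qquad\mu=\frac1{1+b},\qquad\rho=\mu b,\qquad t=1+p>0 .
\]
We must show that
\[
S=[A-\omega(\rho+p)]+\omega X^2[\omega B-(\rho-p)]\ge0 .
\]
From $B=(b-p)+(b-p)^2/(2t)$ we obtain
\[
\mu B-(\rho-p)=\mu\Big[\frac{(b-p)^2}{2t}+pb\Big]\ge0 .
\]
For $p<0$ the last step uses $(b-p)^2\ge4b|p|$ and $t<1$. Also $B\ge0$ for $p\le b$. So in all three cases $S$ is nondecreasing in $X^2$.

\emph{Case} (1). It suffices to show $A\ge\sqrt\mu(\rho+p)$ for $|p|\le\rho$. Since $A$ is concave in $t$, we check the endpoints. At $p=-\rho$ we need $t=1/(1+b)\ge|1-b|$, which holds because $b^2\le2$. At $p=\rho$ the inequality is
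\[
4+6b-b^3\ge\frac{4(1+2b)}{\sqrt{1+b}} .
\]
After squaring, it becomes $20+28b-20b^2-12b^3+b^4+b^5\ge0$. This holds because $20b^2+12b^3\le44b\le20+28b$ for $b\le5/4$.

\emph{Case} (2). It suffices to take $X^2=1$, where $S=A+\mu^2B-2\mu\rho$. By the inequality of arithmetic and geometric means,
\[
A+\mu^2B=\frac{(1-\mu^2)t^2+b(2-b)}{2t}\ge\frac{b\sqrt{4-b^2}}{1+b}.
\]
This is at least $2\mu\rho=2b/(1+b)^2$, because $(1+b)^2(4-b^2)\ge4+8b-b^2-2b^3\ge4$.

\emph{Case} (3). Put $q=-p=1-t$. It suffices to take $X^2=(q-\rho)/(q+\rho)$, where
\[
S=A+\mu B\,\frac{q-\rho}{q+\rho}.
\]
If $t\ge|1-b|$, both terms are nonnegative.

If $t<1-b$, then $q>b>\rho$, and
\[
2tA=-(q-b)(t+1-b),\qquad2tB=(q+b)(t+1+b).
\]
Now $S\ge0$ follows from $(q+b)(q-\rho)\ge(q-b)(q+\rho)$ and $\mu(t+1+b)=1+\mu t\ge t+1-b$.

If $t<b-1$, then $q>3/4$ and $1/2<\rho\le5/9$, so $(q-\rho)/(q+\rho)\ge7/47$. Moreover $2t\mu B\ge4\mu b\ge2$ and $2tA\ge-1/16$. Thus $2tS\ge14/47-1/16>0$. \qed

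\end{document}
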